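# A short proof of the quantitative Lévy–Gromov inequality, with the sharp exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavalletti, Maggi and Mondino proved that an almost optimal set for the Lévy–Gromov inequality in an essentially non-branching $\mathsf{CD}(N-1,N)$ space is close to a metric ball. We give a short proof that uses one needle decomposition and two elementary lemmas on the line. It gives explicit constants and improves the exponent from $N/(N^2+2N-1)$ to $1/N$, which is optimal.

## 1. Introduction

Fix a real number $N>1$. Throughout, $(X,d,m)$ is an essentially non-branching $\mathsf{CD}(N-1,N)$ space with $m(X)=1$ and $\operatorname{supp}m=X$. The perimeter of a Borel set $E$ is
$$
P(E)=\inf\Big\{\liminf_n\int|\nabla f_n|\,dm\ :\ f_n\text{ Lipschitz},\ f_n\to\mathbf 1_E\text{ in }L^1(m)\Big\},
$$
where $|\nabla f|$ is the slope of $f$. The isoperimetric profile is $\mathcal I_X(v)=\inf\{P(E):m(E)=v\}$. For $t\in[0,\pi]$ put
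$$
\omega=\int_0^\pi\sin^{N-1},\qquad \sigma(t)=\frac{\sin^{N-1}t}{\omega},\qquad V(t)=\int_0^t\sigma,\qquad I=\sigma\circ V^{-1}.
$$
Then $I=\mathcal I_{N-1,N,\pi}$ is the profile of the model space $([0,\pi],\sigma\,dt)$, and $r_N(v)=V^{-1}(v)$ is the radius of the model cap of measure $v$.

### Known results

Cavalletti and Mondino [4, 5] proved the Lévy–Gromov inequality $\mathcal I_X\ge I$ in this setting by extending Klartag's needle decomposition [10]. Its quantitative form is the following.

**Theorem A** (Cavalletti–Maggi–Mondino [6]). *For $v\in(0,1)$,*
$$
\pi-\operatorname{diam}X\le C(N,v)\,\big(\mathcal I_X(v)-I(v)\big)^{1/N}.
$$
*For each Borel set $E$ with $m(E)=v$ there is $\bar x\in X$ such that*
$$
m\big(E\,\Delta\,B_{r_N(v)}(\bar x)\big)\le C(N,v)\,\big(P(E)-I(v)\big)^{\eta},\qquad \eta=\frac{N}{N^2+2N-1}.
$$
*If $(X,d)$ is a smooth Riemannian manifold, one can take $\eta=N/(N^2+N-1)$.*

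For manifolds, the diameter estimate goes back to Bérard, Besson and Gallot [1]. On the round sphere itself, the second estimate holds with $\eta=1/2$ [3]. The optimal exponent in Theorem A was left open in [6]. I know of no other proof of Theorem A and of no improvement of its exponents.

### The result

**Theorem 1.** *Let $E\subset X$ be a Borel set with $m(E)=v\in(0,1)$ and $P(E)<\infty$. Let $\kappa=P(E)/I(v)-1$. Then $\kappa\ge0$,*
$$
\pi-\operatorname{diam}X\le\pi\,(N\kappa)^{1/N},\tag{1}
$$
*and there is $\bar x\in X$ such that*
$$
m\big(E\,\Delta\,B_{r_N(v)}(\bar x)\big)\le2\kappa+\frac{2\pi}{\omega}\,(N\kappa)^{1/N}.\tag{2}
$$

This contains all of Theorem A. Taking the infimum over $E$ in (1) gives the diameter estimate. The left side of (2) is at most $1$, so (2) bounds it by $(2+2\pi N^{1/N}/\omega)\,\kappa^\eta$ for every $\eta\in(0,1/N]$. Both values of $\eta$ in Theorem A are smaller than $1/N$. Section 5 shows that $1/N$ cannot be improved, even for smooth manifolds.

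### What is simpler

As in [6], we decompose $X$ into the rays, or *needles*, of the optimal transport from $E$ to its complement. The proof in [6] then has four parts:

- a one-dimensional stability estimate, proved by compactness;
- estimates on the measure of several families of bad needles;
- a proof that the ends of the remaining needles cluster near two poles;
- a second needle decomposition, which excludes that $E$ lies near one pole on some needles and near the other pole on others.

Two observations remove the need for this scheme.

1. **The needles are oriented.** Mass moves from $E$ to its complement in the direction in which the Kantorovich potential $u$ increases. Hence $E$ fills at least a fraction $v$ of every initial segment of a needle. This rules out the wrong pole from the start. It also reduces one-dimensional stability to looking at three boundary points.
2. **One inclusion suffices.** Normalize $\min u=u(\bar x)=0$. Then $B_r(\bar x)\subset\{u<r\}$, which lets us bound $m(B_r(\bar x)\setminus E)$. The Bishop–Gromov inequality bounds the other half of the symmetric difference, so the ends of the needles never have to be located.

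Several ingredients have precedents. Lemma 2 is a one-dimensional form of the inequality of [1] (see also [8, 12]), and we prove it in full. Using the distribution function as a coordinate follows Bobkov [2]. Mai and Ohta [11] compare $E$ with sublevel or superlevel sets of $u$ when $N=\infty$. Cavalletti and Manini [7] use an extremum of a potential as the centre of a ball in a rigidity theorem for $\mathsf{CD}(0,N)$ spaces.

## 2. Quoted facts

We use three standard results, all of which are also used in [6]. A *CD density* on an interval $(a,b)$ is a positive continuous probability density $h$ such that $g=h^{1/(N-1)}$ satisfies $g''+g\le0$ in the sense of distributions.

**(F1) Bonnet–Myers and Bishop–Gromov** [13, §2]. The space $X$ is compact, $\operatorname{diam}X\le\pi$, and $m(B_r(x))\ge V(r)$ for all $x\in X$ and $r\in(0,\pi]$.

**(F2) Kantorovich duality** [14, Ch. 5]. For probability measures $\mu_0,\mu_1$ on $X$ there are a coupling $\Pi$ and a $1$-Lipschitz function $u$ such that $u(y)-u(x)=d(x,y)$ for $\Pi$-a.e. $(x,y)$.

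**(F3) Needle decomposition** [4, §§3–4]; see also the summary in [9, §3]. Let $u:X\to\mathbb R$ be $1$-Lipschitz. Write $x\sim y$ if $|u(x)-u(y)|=d(x,y)$, and suppose that for $m$-a.e. $x$ there is $y\ne x$ with $x\sim y$.

Then $\sim$ is an equivalence relation on a Borel set $T$ of full measure. Let $\mathfrak Q:T\to Q$ be the quotient map, and let $\mathfrak q=\mathfrak Q_\#m$. There are probability measures $m_q$, depending measurably on $q\in Q$, such that
$$
m\big(B\cap\mathfrak Q^{-1}(A)\big)=\int_Am_q(B)\,d\mathfrak q(q)
$$
for all Borel $B\subset X$ and measurable $A\subset Q$. For a.e. $q$ we have $m_q=(\gamma_q)_\#(h_q\,dt)$. Here $h_q$ is a CD density on an interval $(a_q,b_q)$, and $\gamma_q:(a_q,b_q)\to X$ is an isometric embedding, parametrized so that $u(\gamma_q(t))=t$.

## 3. Two lemmas on the line

The function $I^{N/(N-1)}$ vanishes at $0$ and $1$. It is concave, because its derivative at $V(t)$ is a positive constant times $\cos t$. Hence, for $s\in(0,1)$ and $w\in[0,1]$,
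$$
I(w)\ \ge\ \tau_s(w)^{1-1/N}I(s)\ \ge\ \tau_s(w)\,I(s),\qquad\text{where }\ \tau_s(w)=\min\Big\{\frac ws,\frac{1-w}{1-s}\Big\}\le1.\tag{3}
$$

**Lemma 2.** *Let $h$ be a CD density on an interval $(a,b)\subset(0,\pi)$ of length $(1-\varepsilon)\pi$. Let $H:\mathbb R\to[0,1]$ be its distribution function. Then*
$$
h(t)\ge\big(1+\varepsilon^N/N\big)\,I(H(t))\qquad\text{for }t\in(a,b),\tag{4}
$$
$$
H(t)\le V(t)+\pi\varepsilon/\omega\qquad\text{for }t\in[0,\pi].\tag{5}
$$

*Proof.* By continuity, it suffices to prove (4) at a point $t_0$ where the concave function $g=h^{1/(N-1)}$ is differentiable. Write $(g(t_0),g'(t_0))=(c\sin\theta,\,c\cos\theta)$ with $c>0$ and $\theta\in(0,\pi)$. Inequality (4) is unaffected by translations, so we translate the interval to make $t_0=\theta$.

Since $g''+g\le0$ and $b-a\le\pi$, Sturm comparison gives $g(t)\le c\sin t$ on $(a,b)$. As $g>0$, the translated interval still lies in $(0,\pi)$. Thus, for some $\lambda>0$,
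$$
h\le\lambda\sigma\ \text{ on }(a,b),\qquad h(\theta)=\lambda\sigma(\theta).
$$
Put $s=H(\theta)$ and $w=V(\theta)$. Integrating on each side of $\theta$ gives $s\le\lambda w$ and $1-s\le\lambda(1-w)$, that is, $\tau_s(w)\ge1/\lambda$. By (3),
$$
h(\theta)=\lambda I(w)\ge\lambda^{1/N}I(s).
$$
Among intervals of a given length, the one centred at $\pi/2$ has the largest $\sigma$-mass. Also $\sin(\varepsilon t)\ge\varepsilon\sin t$ on $[0,\pi/2]$. Therefore
$$
\frac1\lambda\le\int_a^b\sigma\le1-2V(\varepsilon\pi/2)=1-2\varepsilon\int_0^{\pi/2}\sigma(\varepsilon t)\,dt\le1-\varepsilon^N.
$$
So $\lambda^{1/N}\ge(1-\varepsilon^N)^{-1/N}\ge1+\varepsilon^N/N$, which proves (4).

For (5), return to the original interval. On $(a,b)$ the function $V^{-1}(H(t))-t$ has derivative $h/I(H)-1\ge0$. It is therefore at most its value at $b$, which is $\pi-b\le\pi\varepsilon$. The same bound holds on $[0,a]$, where $H=0$, and on $[b,\pi]$, where $H=1$. Since $V$ is increasing and $(1/\omega)$-Lipschitz, (5) follows. ∎

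Call a subset of an open interval $J$ *elementary* if it is a union of open intervals with pairwise disjoint closures, only finitely many of which meet any compact subset of $J$. Boundaries are taken in $J$, and $|\cdot|$ denotes Lebesgue measure.

**Lemma 3.** *Let $G\subset(0,1)$ be elementary, with $|G|=v\in(0,1)$ and*
$$
|G\cap(0,s)|\ge vs\qquad\text{for all }s\in[0,1].\tag{6}
$$
*Let $\alpha=|(0,v)\setminus G|$. Then $\sum_{s\in\partial G}I(s)\ge(1+\alpha)\,I(v)$.*

*Proof.* Let $(y,z)$ be the leftmost component of $G$ with $z\ge v$. It exists because $\sup G\ge v$ and the components are locally finite. Let $x=\sup\big(G\cap(0,y)\big)$, with $x=0$ if this set is empty. Then $x\le v\le z$.

Those of $x,y,z$ that lie in $(0,1)$ are distinct points of $\partial G$, and $\tau_v(0)=\tau_v(1)=0$. By (3), it suffices to show that
$$
\tau_v(x)+\tau_v(z)\ge1\qquad\text{and}\qquad\tau_v(y)\ge\alpha.
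$$

Applying (6) at $s=y$ gives $x\ge vy$ and $v=|G|\ge vy+(z-y)$. The latter rearranges to $1-z\ge(1-v)(1-y)$. Hence
$$
\tau_v(x)+\tau_v(z)=\frac xv+\frac{1-z}{1-v}\ge y+(1-y)=1.
$$
The sets $(0,v)\setminus G$ and $G\cap(v,1)$ both have measure $\alpha$. The first lies in $(0,y]$ and the second in $(y,1)$. So $\alpha\le\min\{y,1-y\}\le\tau_v(y)$. ∎

## 4. Proof of Theorem 1

Let $\mu_0=m|_E/v$ and $\mu_1=m|_{X\setminus E}/(1-v)$, so that $m=v\mu_0+(1-v)\mu_1$. Take $\Pi$ and $u$ from (F2). Let $\bar x$ be a minimum point of $u$, and normalize $u(\bar x)=0$. Then
$$
0\le u\le d(\bar x,\cdot)\le\pi.\tag{7}
$$
For $\Pi$-a.e. $(x,y)$ we have $x\sim y$, and $x\ne y$ because $x\in E$ and $y\notin E$. So the hypothesis of (F3) holds $\mu_0$-a.e. and $\mu_1$-a.e., hence $m$-a.e.

Apply (F3). By (7), $(a_q,b_q)\subset(0,\pi)$. Write $b_q-a_q=(1-\varepsilon_q)\pi$, and let $H_q$ be the distribution function of $h_q$.

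**Step 1: orientation.** Let $A\subset Q$ be measurable, let $t\in\mathbb R$, and put $S=\mathfrak Q^{-1}(A)\cap\{u<t\}$. For $\Pi$-a.e. $(x,y)$, the two points lie in the same equivalence class in $T$ and $u(x)\le u(y)$. For such a pair, $y\in S$ implies $x\in S$.

Thus $\mu_0(S)\ge\mu_1(S)$, which is equivalent to $m(E\cap S)\ge v\,m(S)$. Since $A$ is arbitrary, for a.e. $q$ we get
$$
m_q\big(E\cap\{u<t\}\big)\ge v\,H_q(t),\tag{8}
$$
first for all rational $t$ and then, by continuity, for all $t$. In particular $m_q(E)\ge v$. The average of $m_q(E)$ is $v$, so $m_q(E)=v$ for a.e. $q$.

**Step 2: the perimeter along needles.** Choose Lipschitz functions $f_n$ with $\int|\nabla f_n|\,dm\to P(E)$ and $\sum_n\|f_n-\mathbf 1_E\|_{L^1(m)}<\infty$. Then $f_n\to\mathbf 1_E$ in $L^1(m_q)$ for a.e. $q$. Define the measurable function $q\mapsto\kappa_q$ by
$$
(1+\kappa_q)\,I(v)=\liminf_n\int|\nabla f_n|\,dm_q .
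$$
Fatou's lemma gives
$$
\int\kappa_q\,d\mathfrak q\le\kappa.\tag{9}
$$

Fix $q$ outside a null set, so that all the above holds and $\kappa_q<\infty$. We have $|(f_n\circ\gamma_q)'|\le|\nabla f_n|\circ\gamma_q$ a.e., and $h_q$ is positive and continuous. Hence the indicator of $\gamma_q^{-1}(E)$ has locally bounded variation in $(a_q,b_q)$. So $\gamma_q^{-1}(E)$ agrees a.e. with an elementary set $F_q$, and lower semicontinuity of the weighted variation gives
$$
(1+\kappa_q)\,I(v)\ge\sum_{t\in\partial F_q}h_q(t).
$$

The homeomorphism $H_q:(a_q,b_q)\to(0,1)$ sends $h_q\,dt$ to Lebesgue measure. Therefore $G_q=H_q(F_q)$ is elementary, has measure $v$, and satisfies (6) by (8). Put $\alpha_q=|(0,v)\setminus G_q|$. By (4) and Lemma 3,
$$
(1+\kappa_q)\,I(v)\ge\Big(1+\frac{\varepsilon_q^N}N\Big)\sum_{s\in\partial G_q}I(s)\ge\Big(1+\frac{\varepsilon_q^N}N\Big)(1+\alpha_q)\,I(v).
$$
Consequently
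$$
0\le\alpha_q\le\kappa_q,\qquad\varepsilon_q\le(N\kappa_q)^{1/N}.\tag{10}
$$
In particular $\kappa\ge0$, by (9).

**Step 3: conclusion.** For a.e. $q$ we have $\pi-\operatorname{diam}X\le\pi\varepsilon_q\le\pi(N\kappa_q)^{1/N}$. Integrating in $q$, with Jensen's inequality and (9), gives (1).

Let $r=r_N(v)$ and $B=B_r(\bar x)$. By (7), $B\subset\{u<r\}$. By (5), $H_q(r)\le v+\pi\varepsilon_q/\omega$. Using (10), we obtain
$$
m_q(B\setminus E)\le\big|(0,H_q(r))\setminus G_q\big|\le\alpha_q+\frac{\pi\varepsilon_q}\omega\le\kappa_q+\frac\pi\omega(N\kappa_q)^{1/N}.
$$
Integrating as before gives $m(B\setminus E)\le\kappa+\frac\pi\omega(N\kappa)^{1/N}$. Finally, $m(B)\ge V(r)=m(E)$ by (F1), so $m(E\setminus B)\le m(B\setminus E)$. This proves (2). ∎

## 5. The exponent is optimal

This section is not needed for the proof above. Fix $v\in(0,1)$ and put $r=r_N(v)$. Constants below depend only on $N$ and $v$.

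For small $\ell>0$, let $X_\ell=[\ell,\pi-\ell]$ with the measure $m=\sigma\,dt/(1-2V(\ell))$. This is a non-branching $\mathsf{CD}(N-1,N)$ space, and $\pi-\operatorname{diam}X_\ell=2\ell$. Let $E=[\ell,t_\ell]$ have measure $v$. Then $V(t_\ell)=v+(1-2v)V(\ell)$, so
$$
t_\ell=r+O(\ell^N),\qquad P(E)=\frac{\sigma(t_\ell)}{1-2V(\ell)}=I(v)+O(\ell^N).
$$
Let $x\in X_\ell$. If $x\le3r/2$, then $B_r(x)\setminus E$ contains $(t_\ell,r+\ell)$. If $x>3r/2$, then $E\setminus B_r(x)$ contains $[\ell,r/2]$. In both cases $m(E\,\Delta\,B_r(x))\ge c\,\ell$ for small $\ell$, while $\kappa=O(\ell^N)$. So neither estimate of Theorem A holds with an exponent larger than $1/N$. For the diameter estimate this was already noted in [6].

**Smooth examples.** For integer $N\ge2$, the same conclusion holds among closed Riemannian $N$-manifolds with normalized volume. Fix $\ell$. For small $\rho>0$, let
$$
f=\phi*\min\{\sin(t-\ell),\ \rho\sin t,\ \sin(t+\ell)\},
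$$
where $\phi\ge0$ is a smooth even bump function with sufficiently small support and $\int\phi\cos=1$. Convolution with $\phi$ fixes each of the three sinusoids. So on $[\ell,\pi-\ell]$ it changes the minimum only near its two corners, and $dt^2+f^2g_{\mathbb S^{N-1}}$ defines a smooth metric on $\mathbb S^N$.

The function $f$ is symmetric about $\pi/2$ and satisfies $f''+f\le0$. Hence on $[\ell,\pi/2]$ we have $f'\ge0$, and $f'^2+f^2$ is nonincreasing with initial value $1$. The curvatures $-f''/f$ and $(1-f'^2)/f^2$ are therefore at least $1$, so $\mathrm{Ric}\ge N-1$.

The level sets of $t$ have diameter at most $\pi\rho$. As $\rho\to0$, the density of the law of $t$ converges to that of $X_\ell$, in $L^1$ and locally uniformly in the interior. Take $E$ to be the sublevel set of $t$ of measure $v$. Then $P(E)$, the diameter and $\inf_x m(E\,\Delta\,B_r(x))$ all converge to their values in the example above.

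## References

1. P. Bérard, G. Besson, S. Gallot, *Sur une inégalité isopérimétrique qui généralise celle de Paul Lévy–Gromov*, Invent. Math. 80 (1985), 295–308.
2. S. Bobkov, *Extremal properties of half-spaces for log-concave distributions*, Ann. Probab. 24 (1996), 35–48.
3. V. Bögelein, F. Duzaar, N. Fusco, *A quantitative isoperimetric inequality on the sphere*, Adv. Calc. Var. 10 (2017), 223–265.
4. F. Cavalletti, A. Mondino, *Sharp and rigid isoperimetric inequalities in metric-measure spaces with lower Ricci curvature bounds*, Invent. Math. 208 (2017), 803–849.
5. F. Cavalletti, A. Mondino, *Isoperimetric inequalities for finite perimeter sets under lower Ricci curvature bounds*, Rend. Lincei Mat. Appl. 29 (2018), 413–430.
6. F. Cavalletti, F. Maggi, A. Mondino, *Quantitative isoperimetry à la Levy–Gromov*, Comm. Pure Appl. Math. 72 (2019), 1631–1677; arXiv:1707.04326.
7. F. Cavalletti, D. Manini, *Rigidities of isoperimetric inequality under nonnegative Ricci curvature*, arXiv:2207.03423.
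8. F. Cavalletti, A. Mondino, D. Semola, *Quantitative Obata's theorem*, Anal. PDE 16 (2023); arXiv:1910.06637.
9. C. Ketterer, *The Heintze–Karcher inequality for metric measure spaces*, Proc. Amer. Math. Soc. 148 (2020); arXiv:1908.06146.
10. B. Klartag, *Needle decompositions in Riemannian geometry*, Mem. Amer. Math. Soc. 249 (2017), no. 1180.
11. C. H. Mai, S. Ohta, *Quantitative estimates for the Bakry–Ledoux isoperimetric inequality*, Comment. Math. Helv. 96 (2021); arXiv:1910.13686.
12. E. Milman, *Sharp isoperimetric inequalities and model spaces for the Curvature-Dimension-Diameter condition*, J. Eur. Math. Soc. 17 (2015), 1041–1078.
13. K.-T. Sturm, *On the geometry of metric measure spaces. II*, Acta Math. 196 (2006), 133–177.
14. C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
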